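\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\operatorname{def}}

\title{A sharp rainbow Dirac theorem for proper colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulson and Perarnau showed that a Dirac graph has a rainbow Hamilton cycle if no colour appears more than $\mu n$ times, where $\mu$ is a small constant. For proper colourings we find the correct bound, up to an additive constant, at every minimum degree $\delta\ge(1/2+\eps)n$. It is $\frac14\big(\delta+\sqrt{n(2\delta-n)}\big)+O_\eps(1)$. For $d$-regular graphs with $d\ge (1/2+\eps)n$ it is $d/2+O_\eps(1)$.
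\end{abstract}

\section{Introduction}

A Latin square of order $n$ can be read as a proper edge-colouring of $K_{n,n}$ with $n$ colours. A partial transversal then becomes a matching that is \emph{rainbow}, meaning that its edges have distinct colours. Much of the work on rainbow subgraphs goes back to two conjectures.

\begin{conjecture}[Ryser, Brualdi, Stein~\cite{BR,Ryser,Stein}]
If $K_{n,n}$ is properly coloured with $n$ colours, then it has a rainbow matching with $n-1$ edges.
\end{conjecture}

\begin{conjecture}[Andersen~\cite{And}]
If $K_n$ is properly coloured, then it has a rainbow path on $n-1$ vertices.
\end{conjecture}

For large $n$, the first was proved by Montgomery~\cite{Mon} and the second by Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP}. In both there may be almost no colours to spare, and both proofs rely on the host graph being complete or pseudorandom.

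Call a colouring \emph{$k$-bounded} if each colour class has at most $k$ edges. Albert, Frieze and Reed~\cite{AFR} found rainbow Hamilton cycles in all $n/64$-bounded colourings of $K_n$. For proper colourings of $K_n$, the bound $(1/2-o(1))n$ is enough~\cite{KKKO,MPS}. Coulson and Perarnau~\cite{CP} replaced $K_n$ by an arbitrary \emph{Dirac graph}, that is, a graph of minimum degree at least $n/2$. They proved that $\mu n$-boundedness suffices for some $\mu>0$, and that $\mu$ cannot exceed $1/8$. Peng and Yan~\cite{PY} showed that a proper $n/8$-bounded colouring of a graph of minimum degree $(1/2+\eps)n$ has a Hamilton cycle with $n-o(n)$ colours. See~\cite{CHLWY} for colourings that are only assumed to be proper.

We determine the bound that forces a rainbow Hamilton cycle in a properly coloured graph of minimum degree $\delta\ge(1/2+\eps)n$, with an error that does not grow with $n$. Put
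\[
\beta(n,\delta)=\frac{\delta+\sqrt{n(2\delta-n)}}{4}.
\]
This increases from $n/8$ to $n/2$ as $\delta$ goes from $n/2$ to $n$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C$ such that the following holds. If $G$ has $n$ vertices and minimum degree $\delta\ge(1/2+\eps)n$, then every proper $(\beta(n,\delta)-C)$-bounded colouring of $E(G)$ has a rainbow Hamilton cycle.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is $C$ such that, for all integers with $(1/2+\eps)n\le\delta\le n-8$, some graph with $n$ vertices and minimum degree $\delta$ has a proper $(\beta(n,\delta)+C)$-bounded colouring with no rainbow Hamilton cycle.
\end{theorem}

Theorem~\ref{thm:main} is deduced from a statement about regular graphs.

\begin{theorem}\label{thm:reg}
For every $\eps>0$ there is $C$ such that the following holds. Let $G$ be a properly coloured graph on $n$ vertices, and let $H$ be a $d$-regular spanning subgraph with $d\ge\eps n$.
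\begin{enumerate}[label=(\roman*)]
\item If $\delta(G)\ge(1/2+\eps)n$ and the colouring of $H$ is $(d/2-C)$-bounded, then $G$ has a rainbow Hamilton cycle.
\item If the colouring of $H$ is $d/2$-bounded, then $H$ has a rainbow linear forest with at least $n-C$ edges.
\end{enumerate}
\end{theorem}

Every $d$-regular graph with $d\le n-2$ has a proper $(d/2+1)$-bounded colouring with $n-1$ colours. So for $G=H$, part (i) is sharp up to the value of $C$ for each such graph. Part (ii) gives a result at the exact Dirac threshold.

\begin{corollary}\label{cor:dirac}
There is $C$ such that every proper $d/2$-bounded colouring of a $d$-regular Dirac graph on $n\ge3$ vertices has a Hamilton cycle with at least $n-C$ colours.
\end{corollary}

Our results do not contain the theorem of~\cite{CP}, which allows improper colourings and gives a fully rainbow cycle when $\delta=n/2$.

We encode a directed rainbow $2$-factor as a matching in a triple system. The main step is Theorem~\ref{thm:match}. It turns any well spread fractional perfect matching into a matching that misses $O(1)$ vertices, and it keeps control of the cycles. The general bound of Alon, Kim and Spencer~\cite{AKS} would miss about $\sqrt n\log^{3/2}n$ vertices, while the stronger results of~\cite{KPSY,Mon} assume pseudorandomness, which we do not have.

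The proof of Theorem~\ref{thm:match} has three ingredients. First, a vertex set with nearly the largest possible number of perfect matchings acts as an absorber (Section~\ref{sec:ent}). This uses the entropy bound in the form given by Luria~\cite{Luria}, and is in the spirit of Johansson, Kahn and Vu~\cite{JKV}. Second, an unbiased switching process reduces the set of uncovered vertices (Section~\ref{sec:switch}). Third, the rare triples that the absorber cannot handle are chosen in advance (Section~\ref{sec:tech}). Here we borrow sensitivities~\cite{LS}, a determinant potential~\cite{CMP}, and rounding at a vertex of a polytope~\cite{BF}. To merge cycles we use a version of the Hamilton routers of~\cite{BMMP}, built by a pigeonhole argument like the one for the switchers in~\cite{Mon} (Section~\ref{sec:router}).

\medskip
We write $\|\cdot\|$ for the $\ell^1$ norm, $1_X$ for the indicator of a vertex set $X$, and $\one$ for the all-ones vector. Absolute values of functions, and inequalities between functions, are pointwise. Logarithms are natural, and the number of vertices is assumed to be large in terms of all fixed parameters.

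\section{Spread weightings}\label{sec:spread}

Let $V$ be a set of $N$ vertices. A \emph{cell} is a set of one, two or three vertices. A \emph{flow} is a real function on cells, and a \emph{weighting} is a nonnegative flow. We regard a cell, or a set of cells, as a flow with values $0$ and $1$. The \emph{boundary} of a flow is $\partial\phi(v)=\sum_{e\ni v}\phi(e)$. For $f\colon V\to\mathbb R$ we put $f(e)=\sum_{v\in e}f(v)$.

The \emph{cells of} a weighting $w$ are those of positive weight, and matchings consist of such cells. We write $w(F)$ for the weight of a set $F$ of cells, $w[U]$ for the weight of the cells inside $U\subseteq V$, and $w(xy)$ for the weight of the cells containing $x$ and $y$. We call $w$ \emph{$\kappa$-spread} if every \emph{degree} $\partial w(v)$ lies in $[1/2,2]$ and $w(xy)\le\kappa/N$ for all $x\neq y$. Implicit constants may always depend on $\kappa$.

\subsection{Rerouting flows}

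Let $w$ be $\kappa$-spread. For $b\colon V\to\mathbb R$ define the flow
\[
\lambda b(e)=w(e)\sum_{v\in e}b(v)/\partial w(v).
\]
Thus $\lambda 1_{\{v\}}$ is a probability distribution, and a \emph{random cell at $v$} is a sample from it. We have $\|\lambda b\|\le\|b\|$ and
\[
\partial\lambda=I+P,\qquad P=AD^{-1},
\]
where $D$ is the diagonal matrix of degrees and $A$ has entries $w(xy)$ and zero diagonal. The entries of $P$ are $O(1/N)$, and its column sums are at most $2$.

\begin{lemma}\label{lem:spec}
There are matrices $\Pi$ and $Q$ that commute with $P$ and have entries $O(1/N)$, such that $\Pi$ has rank $O(1)$ and $(I+P)(I+Q)=I-\Pi$.
\end{lemma}

\begin{proof}
The matrix $P$ is conjugate by $D^{1/2}$ to a symmetric matrix $P_0$ with entries $O(1/N)$. So the squares of its eigenvalues sum to $O(1)$, and $P_0\varphi(P_0)P_0$ has entries $O(1/N)$ for every bounded function $\varphi$. Let $\pi(t)=1$ and $g(t)=0$ for $t\le-1/2$. Let $\pi(t)=0$ and $g(t)=1/(1+t)$ otherwise. Both $\pi(t)/t^2$ and $(g(t)-1+t)/t^2$ are bounded, so we can take $\Pi=\pi(P)$ and $Q=g(P)-I$.
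\end{proof}

We write $W$ for the row space of $\Pi$.

\begin{lemma}\label{lem:sens}
For each cell $e$ of $w$ there are a number $s(e)$ and a flow $\phi_e$ such that $\partial\phi_e=P\partial e$ and $|\phi_e|\le s(e)w$, where $\sum_ew(e)s(e)=O(1)$.
\end{lemma}

\begin{proof}
Put $\|f\|_w=\sum_ew(e)|f(e)|$. By duality, it suffices to ensure that $|(P^Tf)(e)|\le s(e)\|f\|_w$ for all $f$. Let $h=(I+P^T)f$. Then $h(v)$ is the mean value of $f$ on a random cell at $v$, so $\|h\|\le6\|f\|_w$. Since $f=\Pi^Tf+(I+Q^T)h$, we have $P^Tf=g+r$ with $g\in W$ and $|r|=O(\|f\|_w/N)$. Also $P^Tf=h-f$, so $\|g\|_w=O(\|f\|_w)$.

Take an Auerbach basis $(g_i)$ for the seminorm $\|\cdot\|_w$ on $W$, modulo its null space. Then $\|g_i\|_w=1$ and $|g(e)|\le\|g\|_w\sum_i|g_i(e)|$ on the cells of $w$. So a constant multiple of $1/N+\sum_i|g_i(e)|$ serves as $s(e)$.
\end{proof}

\begin{lemma}\label{lem:del}
Let $Y\subseteq V$, let $\theta\le1/14$, and let $F$ be a set of cells that includes all cells meeting $Y$. Suppose that $\sum_{e\in F}w(e)s(e)\le\theta$, and that $F$ has weight at most $\theta$ at each vertex outside $Y$. Let $\phi$ be a flow with $|\phi|\le Tw$ on $F$ and $\partial\phi=0$ on $Y$. Then some flow $\phi'$ with $\partial\phi'=\partial\phi$ vanishes on $F$ and satisfies $|\phi'-\phi|\le14\theta Tw$ outside $F$.
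\end{lemma}

\begin{proof}
Let $\phi_0$ be the restriction of $\phi$ to $F$, so that $|\partial\phi_0|\le\theta T$ everywhere. Replace $\phi_0$ by $\lambda\partial\phi_0-\sum_e\phi_0(e)\phi_e$. This flow has the same boundary, and its absolute value is at most $7\theta Tw$. Repeat with $7\theta T$ in place of $T$, and pass to the limit.
\end{proof}

\subsection{Linked systems}

In a \emph{linked system}, $V$ is partitioned into $V^+$, $V^-$ and $V^0$. Every cell of the weighting is a triple that lies inside $V^0$ or has one vertex in each class. The vertices of $V^+\cup V^-$ are called \emph{slots}. We are also given some disjoint pairs from $V^+\times V^-$, called \emph{links}. A \emph{sink} is a vertex of $V^-$ in no link. We have a \emph{$(\kappa,\rho)$-system} if the weighting is $\kappa$-spread and, for each $x\in V^+$, the cells containing $x$ and a sink have weight at least $\rho$. In our application, an arc $xy$ of colour $c$ gives the cell $\{x^+,y^-,c\}$, and a link joins the two copies of a vertex.

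Given a matching $M$, join the two slots of each cell that has slots, and add the links. We call $M$ \emph{acyclic} if this multigraph has no cycle. The \emph{strands} of $M$ are the components of the hypergraph formed by $M$ and the links. A matching $M^-$ is \emph{separated} if no two of its vertices are linked. It is \emph{loose in $M$ with respect to $B\subseteq V$} if $M^-\subseteq M$ and its cells lie in distinct strands, none of which meets $B$.

\begin{lemma}\label{lem:exch}
Let $M$ be acyclic, let $B$ be disjoint from $V(M)$, and let $M^-$ be loose in $M$ with respect to $B$. Delete $M^-$ and join disjoint pairs of slots from $B\cup V(M^-)$, never two from $B$. Then no cycle arises.
\end{lemma}

\begin{proof}
A cycle would leave a new pair through a slot of some $e\in M^-$, and follow the old strand of $e$ until it met $B\cup V(M^-)$ again. But that strand is not a cycle, avoids $B$, and contains no other cell of $M^-$.
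\end{proof}

\begin{theorem}\label{thm:match}
For all $\kappa,\rho>0$ there is $C_0$ such that the following holds for fixed $\Delta,j\ge1$ and $N\to\infty$. Let $u$ be the weighting of a $(\kappa,\rho)$-system in which no cell contains a link. Suppose that all degrees lie in $[0.9,1.1]$ and $\|\partial u-\one\|\le\Delta$. Then there are a set $B$ of at most $C_0\Delta$ vertices and a set $F$ of cells with $u(F)=o(N)$ with the following property. Every separated matching of at most $j$ cells outside $F$, including the empty one, is loose with respect to $B$ in some acyclic matching with vertex set $V\setminus B$.
\end{theorem}

We prove this in Section~\ref{sec:match}.

\section{An absorbing lemma}\label{sec:ent}

Let $w$ be a weighting of triples, and let $\cM$ be a nonempty family of perfect matchings of a set $U$. Put
\[
\Phi(\cM)=\sum_{M\in\cM}\prod_{e\in M}w(e),\qquad \df(\cM)=w[U]-|U|-\log\Phi(\cM).
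\]
A \emph{random member} of $\cM$ is chosen with probability proportional to $\prod_{e\in M}w(e)$. We write $q(e)$ for the probability that it contains $e$.

\begin{lemma}\label{lem:ent}
If $w(xy)\le\alpha$ for all $x\ne y$, then $\df(\cM)\ge-3\sqrt\alpha|U|$. Moreover, every function $g\le1$ on cells satisfies
\begin{equation}\label{eq:tilt}
\sum_{e}q(e)g(e)\le\sum_{e\subseteq U}w(e)\big(\exp g(e)-1\big)+\df(\cM)+5\sqrt\alpha|U|.
\end{equation}
\end{lemma}

\begin{proof}
For a random member $M$, $\log\Phi(\cM)$ is the entropy of $M$ plus $\bE\sum_{e\in M}\log w(e)$. Give the vertices independent uniform times in $[0,1]$, and reveal their cells in decreasing order of time. Let $Z_v$ be the weight of the cells at $v$ that are still available when $v$ is reached. By the chain rule and Jensen's inequality, $\log\Phi(\cM)\le\bE\sum\log Z_v$, where the sum is over the vertices that come first in their cell of $M$.

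Given $M$ and the time $t$ of $v$, the vertex $v$ comes first with probability $t^2$. A cell at $v$ that meets three cells of $M$ is then available with probability $t^6$. The cells inside $U$ that meet fewer than three have total weight at most $\alpha|U|$. Put $\bar d=3w[U]/|U|$ and $\eta=3\alpha$. Concavity and the substitution $y=t^3$ give
\[
\log\Phi(\cM)\le\frac{|U|}3\int_0^1\log(y^2\bar d+\eta)\,dy
\le\frac{|U|}3\int_0^1\Big(\log(y^2+\eta)+\bar d-1+\frac{\eta}{y^2+\eta}\Big)dy .
\]
The last integral is at most $\bar d-3+\frac{3\pi}2\sqrt\eta$, which proves the first claim. Now replace $w$ by $w\exp g$. By Jensen's inequality this increases $\log\Phi(\cM)$ by at least $\sum q(e)g(e)$, so the first claim gives~\eqref{eq:tilt}.
\end{proof}

For the rest of this section, $w$ is the weighting of a $(\kappa,\rho)$-system with all degrees $1+O(1/N)$, and $0<c\le1/2$ is fixed. Cells may contain links. Strands are taken inside $U$. We call $\cM$ \emph{$c$-rich} if $\df(\cM)$ and $|V\setminus U|$ are both at most $N^{1-c}$. Let $\ell=\lceil\log^2N\rceil$.

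\begin{lemma}\label{lem:short}
In a random member of a $c$-rich family, the expected number of vertices in strands that are cycles or have more than $2\ell$ cells is at most $N^{1-c/3}$.
\end{lemma}

\begin{proof}
Let $\theta=N^{-c/2}$, and split $U\cap V^+$ into $O(1/\theta)$ sets of size at most $\theta N$. Fix one such set $S$ and place a walker on each of its vertices. In one step, each walker reveals the cell at its position. Let $y$ be the vertex of that cell in $V^-$. The walker \emph{succeeds} if $y$ is not linked to a vertex of $U$, and \emph{fails} if $y$ is linked to a vertex of $S$. Otherwise it moves along the link, to a vertex whose cell is unrevealed. Walkers that remain after $\ell$ steps also fail.

Whenever a cell $e$ is revealed, delete it from $U$ and pass to the conditional family. This decreases $\log\Phi$ by $\log(w(e)/q(e))$, whose mean is at most $O(1/N)$ by Jensen's inequality. Since $O(\theta\ell N)$ vertices are missing, $w[U]-|U|$ increases by at most $O(\theta\ell)$. There are at most $\theta\ell N$ revealed cells. Hence, at the start of each step, the last two terms of~\eqref{eq:tilt} have expected sum at most $\gamma=O(\ell^2N^{1-c})$.

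Suppose that $z$ walkers remain. The available cells from their positions to sinks have weight at least $\rho z/2$. Taking $g=-1$ on these cells in~\eqref{eq:tilt}, and $g=0$ elsewhere, shows that the next number $z'$ of walkers satisfies $\bE z'\le(1-\rho/4)\bE z+\gamma$. So $O(\gamma)$ walkers are expected to last $\ell$ steps. The cells that make a walker fail in a given step have weight at most $\kappa\theta^2N$. Taking $g=1$ on them shows that $O(\gamma)$ walkers are expected to fail in that step.

Summing over all sets $S$, the expected number of failures is $O(\ell^3N^{1-c/2})$. In each strand counted by the lemma, at least half of the walkers fail.
\end{proof}

From now on, $\Phi(U)$, $\df(U)$ and richness of a set $U$ refer to the family of all acyclic perfect matchings of $U$.

\begin{lemma}\label{lem:absorb}
Let $U$ be $c$-rich, let $B'\subseteq U$ have bounded size, and let $k$ be an integer with $\log N\le k\le N^{c/100}$. There are a set $F$ of cells and a set $X\supseteq V\setminus U$ of vertices, with $w(F),|X|\le N^{1-c/100}$, such that the following holds. If $M^-$ is a separated matching of at most $k$ cells that avoids $F$ and $X$, then the family
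\[
\cM'=\{M\setminus M^-:\ M\text{ is acyclic},\ V(M)=U,\ M^-\text{ is loose in $M$ with respect to }B'\}
\]
satisfies $\Phi(\cM')\ge4^{-k-1}\Phi(U)$. In particular, $\df(\cM')\le\df(U)+6k$.
\end{lemma}

\begin{proof}
Let $r=k^2$, and let $l$ be the number of links inside $U$. Every acyclic perfect matching of $U$ has $t=|U|/3-l$ strands. Take a random one, $M$, and give its strands independent uniform labels from $[r]$. Let $U_i$ be the set of vertices with label $i$. A given partition $(U_i)$ that splits no link has probability
\begin{equation}\label{eq:part}
r^{-t}\prod_i\Phi(U_i)\big/\Phi(U).
\end{equation}
There are $r^{|U|-l}$ such partitions. Let $K\ge0$ be the relative entropy of this distribution with respect to the uniform one. Write $\df'$ for $\df$ computed with the weighting $r^2w$. Taking logarithms and expectations in~\eqref{eq:part} gives
\[
K+\bE\sum_i\df'(U_i)=\df(U)+\bE\sum_ir^2w[U_i]-w[U].
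\]
A cell that meets three strands lies in a single part with probability $r^{-2}$. The other cells have expected weight $O(N^{1-c/3})$ by Lemma~\ref{lem:short}. Also $\df'(U_i)\ge-O(r|U_i|/\sqrt N)$ by Lemma~\ref{lem:ent}. Hence both $K$ and $\bE\df'(U_1)$ are at most $\gamma=O(r^2N^{1-c/3})$.

Call a cell $e\subseteq U_i$ \emph{blocked in $U_i$} if it lies in a random acyclic perfect matching of $U_i$ with probability less than $r^2w(e)/4$. Apply~\eqref{eq:tilt} to $r^2w$, with $g=-1$ on the cells blocked in $U_1$. This shows that their expected $w$-weight is $O(\gamma)$. Let $F$ consist of the cells that are blocked in $U_1$ with probability at least $r^{-5}$. Then $w(F)=O(r^5\gamma)$.

Treat each link as one vertex for a moment, and call a pair of vertices \emph{heavy} if it lies in one strand with probability at least $r^{-3}$. By Pinsker's inequality, the two labels of a heavy pair have relative entropy $\Omega(r^{-6})$ with respect to the uniform distribution. By superadditivity, a maximal collection of disjoint heavy pairs has $O(r^6\gamma)$ members. Put their vertices into $X$. Add $V\setminus U$, and all vertices that share a strand with $B'$ with probability at least $r^{-3}$. There are $O(r^3N^{1-c/3})$ of the latter, by Lemma~\ref{lem:short}. So $F$ and $X$ are as small as claimed.

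Let $M^-=\{e_1,\dots,e_j\}$. With probability $1-o(1)$, its $3j$ vertices lie in distinct strands that avoid $B'$. Let $\mathcal E$ be the event that this happens, that $e_i\subseteq U_i$ for all $i\le j$, and that $B'$ avoids $U_1,\dots,U_j$. Then $\bP(\mathcal E)\ge r^{-3j}/2$. Conditioning on $M$ and $U_i$ gives
\[
\bP(\mathcal E\text{ and $e_i$ is blocked in }U_i)\le r^{-5}(r-1)^{3-3j}\le2r^{-3j-2}.
\]
So with probability at least $r^{-3j}/4$, the event $\mathcal E$ holds and no $e_i$ is blocked.

For each partition that arises in this way, choose acyclic perfect matchings of the parts so that the $i$th contains $e_i$ for $i\le j$. Then $M^-$ is loose in their union with respect to $B'$. Each union comes from at most $r^{t-j}$ of these partitions. By~\eqref{eq:part},
\[
\Phi(\cM')\ge r^{j-t}\,(r^2/4)^j\,r^t\,\Phi(U)\,r^{-3j}/4=4^{-j-1}\Phi(U).\qedhere
\]
\end{proof}

\section{A switching lemma}\label{sec:switch}

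In this section $w$ is a $\kappa$-spread weighting of a linked system.

\subsection{Alternating paths}

Let $b\in\{0,\pm1\}^V$. The vertices in its support are \emph{pivots}, and $b(a)$ is the \emph{sign} of the pivot $a$. An \emph{alternating path} consists of distinct, pairwise unlinked vertices $v_0,\dots,v_j$ and distinct pivots $a_1,\dots,a_j$ of alternating signs, such that each $\{a_i,v_{i-1},v_i\}$ is a cell of $w$. Each cell gets the sign of its pivot. The inner vertices of the path therefore cancel in the boundary.

\begin{lemma}\label{lem:zig}
Let $m=\|b\|$, $L\ge1$ and $X\subseteq V$. There is a random family of alternating paths that uses each pivot exactly once and has the following properties, where $\psi$ is the signed sum of its cells.
\begin{enumerate}[label=(\alph*)]
\item The cell of each pivot $a$ is distributed as a random cell at $a$.
\item $\bE\langle g,\psi-\lambda b\rangle^2\le2L\langle g^2,\lambda|b|\rangle$ for every function $g$ on cells.
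\item The expected number of paths is at most $\|Pb\|+O\big(m/L+\sqrt{Lm}+L^2\log(m+2)\big)$.
\item With probability $1-O(m(|X|+m)/N)$, the vertices $v_i$ of all the paths are distinct, pairwise unlinked and outside $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega_a(yz)=w(\{a,y,z\})/\partial w(a)$. We run a process in continuous time, in which a pivot is \emph{active} until it is used. Let $p^\pm(y)$ be the sum of $P(y,a)$ over the active pivots of sign $\pm$, and let $h(y)=(1-1/L)/\max\{p^+(y),p^-(y)\}$.

Define a random walk as follows. If it has reached $y$ using a pivot of sign $\pm$, it moves to $z$ using the active pivot $a$ of sign $\mp$ with probability $h(y)\omega_a(yz)$. It stops with the remaining probability $1-h(y)p^\mp(y)$, which is at least $1/L$. Give each directed alternating walk $v_0a_1v_1\dots a_jv_j$ the rate
\[
\tfrac12\prod_{i=1}^j\omega_{a_i}(v_{i-1}v_i)\prod_{i=1}^{j-1}h(v_i)
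\]
times the stopping probabilities at its two ends.

Summing over the extensions in both directions shows that the walks using $(a,yz)$ have total rate $\omega_a(yz)$, counted with multiplicity. It also shows that their mean length is at most $2L$. Summing over the ends shows that the total rate of all walks is at most $\|p^+-p^-\|+m'/L$, where $m'$ is the number of active pivots.

Replace each walk that is not an alternating path by its single steps, each with the rate of the walk. To bound the cost, consider the first step that violates the definition, and let $y$ be its starting vertex. The initial segments that end at $y$ have total rate at most $\max\{p^+(y),p^-(y)\}$, and their length $i$ has mean square $O(L^2)$. The next step is a violation with probability $O(ih(y)/N)$, because $P(y,a)$ and $\sum_a\omega_a(yz)$ are $O(1/N)$. The walk then has expected length at most $i+L$. Summing over $y$, the total rate increases by $O(L^2)$.

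Let each path occur at its current rate, and deactivate its pivots when it does. An active pivot $a$ receives the pair $yz$ at rate exactly $\omega_a(yz)$. This proves (a), and shows that $a$ is active at time $t$ with probability $\exp(-t)$. Paths through a given vertex occur at rate $O(m'/N)$, which gives (d).

Suppose that a process jumps by $\sum_ig_{a_i}(v_{i-1}v_i)$ when a path occurs. By Cauchy--Schwarz, its quadratic variation grows at expected rate at most
\begin{equation}\label{eq:qv}
2L\sum_{a\text{ active}}\sum_{yz}\omega_a(yz)g_a(yz)^2.
\end{equation}
For (b), let $g_a$ be $b(a)g$ centred with respect to $\omega_a$, so that the process is a martingale, and integrate over time.

For (c), note that $\exp(t)(p^+(y)-p^-(y))$ is a martingale starting at $Pb(y)$. By~\eqref{eq:qv}, its variance is $O(Lm\exp(t)/N^2)$. So at time $t$,
\[
\bE\|p^+-p^-\|\le\exp(-t)\|Pb\|+O\big(\exp(-t/2)\sqrt{Lm}\big).
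\]
The process has expected duration $O(\log(m+2))$. Integrating the total rate proves (c).
\end{proof}

The next lemma shows that, after one application of $P$, the error of a random rounding is the boundary of a much smaller flow.

\begin{lemma}\label{lem:noise}
Let $0\le\mu\le Tw$ and $\|\mu\|\le m\le TN$. Let $\xi$ be a random flow with $\bE\langle g,\xi\rangle^2\le L\langle g^2,\mu\rangle$ for all $g$. Then there is a linear map $R$, taking values in the flows on the cells of $w$, such that
\[
\partial R\xi=P\partial\xi,\qquad \bE\|R\xi\|=O(\sqrt{Lm}),\qquad \bE\sum_e\frac{(R\xi)(e)^2}{w(e)}=O(LT).
\]
\end{lemma}

\begin{proof}
Let $\nu=\mu+\lambda\partial\mu+(m/N)w$. Then $\|\nu\|=O(m)$ and $\nu=O(Tw)$. Let $\mathcal H_\mu$ be the Hilbert space of flows on the cells of $\mu$ with squared norm $\sum\phi^2/\mu$, and define $\mathcal H_\nu$ in the same way. We use two maps from $\mathcal H_\mu$ to $\mathcal H_\nu$.

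The first is $R_0=\lambda\partial-I$, which satisfies $\partial R_0=P\partial$. It has norm $O(1)$ by Cauchy--Schwarz, because $\lambda\partial$ is nonnegative, has column sums $3$, and satisfies $\lambda\partial\mu\le\nu$. The second is $R_1=\lambda(I+Q)P\partial$, which satisfies $\partial R_1=P\partial$ on the kernel of $\Pi\partial$. Since $|R_1e|=O(w/N)$ for each cell $e$, it has Hilbert--Schmidt norm $O(1)$.

Let $R$ equal $R_1$ on this kernel, and $R_0$ on its orthogonal complement, which has dimension $O(1)$. Then $R$ has Hilbert--Schmidt norm $O(1)$. The second moment operator of $\xi$ on $\mathcal H_\mu$ has norm at most $L$, so $\bE\sum(R\xi)^2/\nu=O(L)$. Both bounds follow.
\end{proof}

\subsection{Using switchings to shrink the uncovered set}

Let $\tau=N^{-a}$ for a fixed $a>0$. Call $w$ \emph{$\tau$-robust} if, for every flow $x$ on the cells of $w$ with $\|x\|\le1$ and $|\partial x|\le1/N$, there is a flow $\phi$ with $|\phi|=O(\tau^{-3}w/N)$ and $\|\partial\phi-\partial x\|\le N^{-10}$.

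\begin{lemma}\label{lem:switch}
Let $w$ be $\tau$-robust and $50a\le c\le1/2$. Suppose that the cells containing a link have total weight $o(1)$. Let $F$ be a set of cells and $B\subseteq X\subseteq V$, where $w(F),|X|\le N^{1-c}$. Let $x$ be a flow on the cells of $w$, and put $z_0=1_B-\partial x$. Suppose that $|B|$, $\|x\|$ and $N|z_0|$ are at most a constant $h$. Then there are matchings $M^+$ and $M^-$, each with at most $\tau^{-5}$ cells, such that:
\begin{enumerate}[label=(\alph*)]
\item $M^-$ is separated and avoids $F$ and $X$;
\item $B\subseteq V(M^+)\subseteq B\cup V(M^-)$, and no cell of $M^+$ has two vertices in $B$;
\item for $B^*=V(M^-)\setminus V(M^+)$, there is a flow $x^*$ on the cells of $w$ with
\[
\|1_{B^*}-\partial x^*-z_0\|\le N^{-9}\quad\text{and}\quad |B^*|+\|x^*\|=O(1+\|z_0\|).
\]
\end{enumerate}
The implicit constant in (c) does not depend on $h$.
\end{lemma}

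\begin{proof}
We choose signed cells in rounds. A new vertex that lies in just one chosen cell becomes a pivot, with sign opposite to that cell. The process \emph{fails} if any of the following occurs:
\begin{itemize}
\item[-] more than $k=\tau^{-5}$ cells have been chosen;
\item[-] a negative cell lies in $F$;
\item[-] a new vertex lies in $X$, or is equal or linked to another chosen vertex.
\end{itemize}
An inner vertex of an alternating path counts as one new vertex. After a failure we stop, and set all later variables to zero.

Between rounds, the state consists of the pivot vector $b$, a flow $\phi$ and a vector $z$ with
\begin{equation}\label{eq:state}
b=z+\partial(\lambda b+\phi).
\end{equation}
Put $Z=\|z_0\|+2$. For deterministic parameters $m\le\tau^{-4}$ and $T\ge k/N$, we maintain
\begin{equation}\label{eq:inv}
\bE(\|b\|+\|\phi\|)\le m,\qquad \bE\|z\|\le Z,\qquad \bE|b|=O(T),\qquad |\phi|\le Tw.
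\end{equation}
By~\eqref{eq:state} we have $z=-Pb-\partial\phi$, so $|z|=O(T)$.

To start, choose a random positive cell at each vertex of $B$. Let $\psi$ be their sum, and let $b=1_B-\partial\psi$. The flow $x-\psi-\lambda b$ has norm $O(h)$ and boundary $-Pb-z_0$, whose entries are $O(h/N)$. Let $\phi$ be the flow that robustness provides for it, and define $z$ by~\eqref{eq:state}. Then $\|z-z_0\|\le N^{-9}$, and~\eqref{eq:inv} holds with $m=\tau^{-4}$ and $T=k/N$.

\medskip\noindent\emph{One round.}
Choose a random cell at each pivot, with the sign of the pivot. Also choose each cell $e$ with probability $|\phi(e)|$, with the sign of $\phi(e)$. All these choices are independent. Let $\psi_0$ be the signed sum, and let $\xi_0=\psi_0-\lambda b-\phi$. The new pivot vector is
\[
b_1=b-\partial\psi_0=z-\partial\xi_0.
\]
Apply Lemma~\ref{lem:zig} to $b_1$ with $L=m^{1/3}$, obtaining $\psi_1=\lambda b_1+\xi_1$. The ends of the paths form the next pivot vector,
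\[
b'=b_1-\partial\psi_1=-Pz-\partial\xi,\qquad\text{where}\quad \xi=\xi_0+\xi_1-\lambda\partial\xi_0 .
\]

Let $\mu_0=\bE(\lambda|b|+|\phi|)$ and $\mu=\mu_0+\lambda\partial\mu_0$. Then $\mu=O(Tw)$ and $\|\mu\|=O(m)$. Moreover, $\mu(e)$ bounds the expected number of times that $e$ is chosen in this round. Independence gives $\bE\langle g,\xi_0\rangle^2\le\langle g^2,\mu_0\rangle$. Together with Jensen's inequality and Lemma~\ref{lem:zig}(b), this gives $\bE\langle g,\xi\rangle^2=O(L\langle g^2,\mu\rangle)$.

Each coordinate of $P\partial\xi_0$ has variance $O(m/N^2)$, so $\bE\|Pb_1\|\le2Z+O(\sqrt m)$. By Lemma~\ref{lem:zig}(c),
\[
\bE\|b'\|=O(Z+m^{2/3}\log m).
\]
Take $R$ from Lemma~\ref{lem:noise}, and put $\tilde\phi=\lambda(Pz-z)+R\xi$. Then
\[
\partial\tilde\phi=P^2z-z+P\partial\xi=-Pb'-z,
\]
so $(b',\tilde\phi,z)$ satisfies~\eqref{eq:state}. Also $\bE\|\tilde\phi\|=O(Z+m^{2/3})$.

Let $T'=mT$. Write $\tilde\phi=\phi'+\phi''$, where $\phi''$ is the restriction to the cells with $|\tilde\phi|>T'w$, and put $z'=z+\partial\phi''$. Provided $m$ exceeds a large constant, $|R\xi|\ge|\tilde\phi|/2$ on those cells. Hence
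\[
\bE\|\phi''\|\le4\,\bE\sum_e\frac{(R\xi)(e)^2}{T'w(e)}=O(m^{-2/3}).
\]
The next state is $(b',\phi',z')$. By Lemma~\ref{lem:zig}(a), $\bE|b'|=O(m/N)$.

\medskip\noindent\emph{Iteration.}
Let $C_1$ be a large constant depending on $\kappa$. Take $m'=\max\{m^{3/4},C_1Z\}$, and stop when $m=C_1Z$. There are $O(\log\log N)$ rounds, and $T\le\tau^{-21}/N$ throughout. The flows $\phi''$ have total expected norm $O(C_1^{-2/3})\le1/3$. So~\eqref{eq:inv} is maintained. Finally, choose a random negative cell at each negative pivot, and let $\psi_2$ be their signed sum. After this only positive pivots remain.

We check that failure has probability $o(1)$. This is clear for the at most $h$ initial cells. The expected total number of cells is $O(\tau^{-4})=o(k)$. In each round, the expected number of cells that lie in $F$ or contain a link is $O(TN^{1-c})$. Given the past, the cells of $\psi_0$ are independent and put $O(T)$ new vertices at any given place in expectation. So they cause any other failure with probability $O(TN^{1-c}+T^2N)$. The same holds for $\psi_2$. For $\psi_1$, use Lemma~\ref{lem:zig}(d), after adding to $X$ the earlier vertices and those linked to them. These bounds sum to $o(1)$.

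If the process does not fail, the positive and negative cells form matchings that satisfy (a) and (b). In terms of the last state, $1_{B^*}=b-\partial\psi_2$. Take $x^*=\lambda b+\phi-\psi_2+\sum\phi''$. By Markov's inequality, some outcome without failure also satisfies (c).
\end{proof}

\section{A technical lemma}\label{sec:tech}

A spread weighting need not be robust, because a few cells may be needed to correct an imbalance that no other cell can correct. We deal with all such cells in advance. Implicit constants may now depend on $a$ as well as $\kappa$.

\begin{lemma}\label{lem:prep}
Fix $0<a<1/10$ and $\Delta\ge1$, and let $\tau=N^{-a}$. Let $u$ be a $\kappa$-spread weighting of a linked system in which no cell contains a link, with $|\partial u-\one|\le\Delta/N$. Then there are an acyclic matching $M_0$, a set $V^*\subseteq V\setminus V(M_0)$ of size $(1-o(1))N$, and a $\tau$-robust weighting $w^*$ on $V^*$ such that:
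\begin{enumerate}[label=(\alph*)]
\item $M_0$ covers all but $O(1)$ vertices outside $V^*$;
\item $|\partial w^*-\one|=O(\Delta/N)$ on $V^*$, and $w^*=(1+o(1))u$ uniformly on the cells of $w^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: removing the rare cells.}
Start with $w=u$ on $V'=V$. Let $\zeta=N^{-30}$ and $\gamma=\tau^{-3}/N$. For the current matrices $D$ and $A$, put
\[
\tilde D=(1+\zeta)D,\qquad J=\tilde D+A,\qquad \Gamma=\tilde D^{-1}AJ^{-1}A\tilde D^{-1},\qquad h(e)=\langle\partial e,\Gamma\partial e\rangle .
\]
Since $\langle f,(D+A)f\rangle=\sum w(e)f(e)^2$, the matrix $J$ is positive definite and $\Gamma$ is positive semidefinite. Also
\begin{equation}\label{eq:res}
J^{-1}=\tilde D^{-1}-\tilde D^{-1}A\tilde D^{-1}+\Gamma.
\end{equation}
While some cell of $w$ has $h(e)>\gamma$, delete it. As soon as the cells deleted by this rule at a vertex have weight at least $\tau$, delete that vertex and its cells as well. Let $S$ be the set of deleted vertices, and let $m$ be the weight deleted by the first rule. Then $|S|\le3m/\tau$. As long as $m\le\tau^{5/2}N$, each remaining vertex has lost weight at most $2\tau$.

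Consider $\Lambda=\log\det J-\log\det D$. The eigenvalues of $P$ are at least $-1$, sum to zero, and have squares summing to $O(1)$. Hence $-O(\log N)\le\Lambda\le1$. Using~\eqref{eq:res} and $J^{-1}(v,v)\ge1/\tilde D(v,v)$, the derivative of $\Lambda$ in $w(e)$ is
\[
\langle\partial e,J^{-1}\partial e\rangle+\sum_{v\in e}\Big(\zeta J^{-1}(v,v)-\frac1{\partial w(v)}\Big)
\ \ge\ h(e)-2\sum_{xy\subseteq e}\frac{w(xy)}{\partial w(x)\,\partial w(y)} .
\]
As $\log\det J$ is concave in $w(e)$, deleting a cell by the first rule lowers $\Lambda$ by at least $\gamma w(e)/2$. To delete a vertex, scale its cells down to zero. The last sum stays $O(1/N)$ during the scaling, so $\Lambda$ rises by at most $O(1/N)$. Therefore the process stops with $m=O(\tau^3N\log N)$.

Now fix the final $w$, and let $e$ be one of its cells. Put $f=(\tilde D^{-1}-J^{-1})\partial e$. Then $Jf=P\partial e/(1+\zeta)$ and $\zeta\langle f,Df\rangle\le\langle f,Jf\rangle=h(e)\le\gamma$. By~\eqref{eq:res} and Cauchy--Schwarz, $|f(e')|\le2\gamma$ for every cell $e'$ of $w$. The flow $\varphi_e(e')=w(e')f(e')$ has boundary $Jf-\zeta Df$. So
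\begin{equation}\label{eq:robust}
|\varphi_e|\le2\gamma w\qquad\text{and}\qquad\|\partial\varphi_e-P\partial e\|\le N^{-14}.
\end{equation}
Take $\lambda,\Pi,Q,W,s$ for $w$ on $V'$. Call the deleted cells \emph{rare}, and let $b_0$ be the restriction of $\partial(u-w)$ to $V'$.

\medskip\noindent\emph{Step 2: choosing the rare cells.}
We define two kinds of trial. A trial for $v\in S$ returns a cell that meets $S$ exactly in $v$, with probability proportional to $u$. These cells have total weight at least $1/2$. A trial for any other rare cell $e$ returns $e$ with probability $u(e)$, and otherwise returns nothing. Run $K=\lceil\log^2N\rceil$ pairs of each trial, all independently, and let $\cR$ be the multiset of returned cells. A rare cell $e$ occurs at most $4Ku(e)$ times in expectation. Let $\cP$ be the polytope of weightings $t$ of $\cR$ with $\partial t=1$ on $S$ and $\partial t\le1$ on $V'$. We claim that the following hold with probability $1-o(1)$.
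\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Each vertex lies in at most $K$ cells of $\cR$, not counting its own trials. The set $Y_0$ of vertices of $V'$ covered by $\cR$ has size $o(N)$, and $\sum_{e\cap Y_0\neq\emptyset}w(e)s(e)=o(1)$.
\item\label{R2} After the links are contracted, $\cR$ has no Berge cycle, and its Berge paths have length $O(1)$.
\item\label{R3} For each $f\in W$ with $|f|\le1$, some $t\in\cP$ satisfies $\sum_{v\in V'}f(v)(\partial t-b_0)(v)\ge-4$.
\end{enumerate}

Apart from its own trials, each vertex lies in $O(K\tau)$ cells in expectation. So~\ref{R1} follows from the inequalities of Chernoff and Markov.

For~\ref{R2}, let $E(x,y)$ be the expected number of cells of $\cR$ containing two distinct contracted vertices $x,y$. This matrix has entries $O(K/N)$, row sums $O(K)$ and total sum $O(K\tau N)$. Rows that do not come from $S$ have sum $O(K\tau)$. The columns that come from $S$ contribute $O(K\tau)$ to any row. So $E^2$ has row sums $O(K^2\tau)$. Thus at most $N\tau^{i/2}$ paths of length $2i$ are expected, which is $o(1)$ for $i>2/a$. For each bounded length, $O(K^3\tau)$ cycles are expected.

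For~\ref{R3}, fix $f$. Extend it to $S$ so that $f(e)$ has mean zero in the trial for each $v\in S$. The \emph{value} of a trial is $f(e)$ if it returns $e$, and $0$ if it returns nothing. Values lie in $[-6,6]$. From each pair keep a trial with the larger value. Give weight $1/K$ to the kept cells of the second kind. Give weight $a_v/K$ to those kept for $v\in S$, where $a_v$ makes the degree of $v$ equal to $1$. Under~\ref{R1}, $a_v\in[0,1]$ and this defines $t\in\cP$. If $a_v$ would be negative, set it to zero.

If a pair has values $X,X'$, then $Z=\max\{X,X'\}-\bE X$ satisfies
\[
\bE Z=\tfrac12\bE|X-X'|\ge\tfrac12\bE|X-\bE X|\qquad\text{and}\qquad \bE Z^2\le2\bE(X-\bE X)^2\le48\,\bE Z.
\]
So $\bE\exp(-\theta Z)\le1$ for $0\le\theta\le1/48$. Exposing the trials of the second kind first, we find that $\sum t(e)f(e)\ge\sum(u-w)(e)f(e)-1$ with probability at least $1-\exp(-K/48)$. Since $\partial t$ and $\partial u$ differ by at most $\Delta/N$ on $S$, the sum in~\ref{R3} is then at least $-2$. A union bound over a $1/N$-net of size $N^{O(1)}$ proves~\ref{R3}.

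Fix such an $\cR$. By the minimax theorem, one $t\in\cP$ satisfies~\ref{R3} for all $f$ at once. Keeping $\Pi\partial t$ fixed, we may move $t$ to a face of $\cP$ of dimension $O(1)$. By~\ref{R2}, the incidence graph of $\cR$ is a forest. So its incidence matrix is totally unimodular, and the vertices of $\cP$ are matchings. Two adjacent vertices have a connected symmetric difference. This has maximum degree $2$, and hence $O(1)$ cells by~\ref{R2}. The face is spanned by $O(1)$ edge directions, so any vertex $M_0$ of it has $\|M_0-t\|=O(1)$.

The matching $M_0$ covers $S$, and it is acyclic by~\ref{R2}. Let $Y=V(M_0)\cap V'$ and $V^*=V'\setminus Y$. Then (a) holds, and $|\langle f,1_Y-b_0\rangle|=O(1)$ for all $f\in W$ with $|f|\le1$.

\medskip\noindent\emph{Step 3: restoring the degrees.}
By~\ref{R1}, Lemma~\ref{lem:del} applies to the cells meeting $Y$, with $\theta=o(1)$. Also, the $Y\times Y$ block of $P$ has row sums $o(1)$. So if a flow has boundary at most $\sigma$ in absolute value on $Y$, we can make that boundary zero by adding $\lambda y$, where $y$ is supported on $Y$ and $|y|\le2\sigma$.

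On $V'$, let $b=1_{V^*}-\partial w$. This differ s from $b_0-1_Y$ by at most $\Delta/N$ in each entry. The rows of $\Pi$ lie in $W$ and have entries $O(1/N)$, so $|\Pi b|=O(\Delta/N)$. The flow $w+\lambda(I+Q)b$ has boundary $1_{V^*}-\Pi b$. It is $O(w)$ everywhere, and is $(1+o(1))w$ on the cells inside $V^*$. Correct its boundary on $Y$ and apply Lemma~\ref{lem:del}. The result is a weighting $w^*$ that satisfies (b).

Finally, let $x$ be as in the definition of robustness for $w^*$. By~\eqref{eq:robust}, the flow $\lambda\partial x-\sum_ex(e)\varphi_e$ is $O(\gamma w)$, and its boundary is within $O(N^{-14})$ of $\partial x$. Correct its boundary on $Y$ and apply Lemma~\ref{lem:del} again. This shows that $w^*$ is $\tau$-robust.
\end{proof}

\section{Proof of Theorem~\ref{thm:match}}\label{sec:match}

We need a special case of the counting theorem of Glock, Joos, Kim, K\"uhn and Lichev, in which there are no conflicts.

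\begin{theorem}[\cite{GJKKL}]\label{thm:count}
There is $0<c_0\le1/2$ such that the following holds for large $N$ and $N^{0.9}\le D\le N$. Suppose that a $3$-graph on $N$ vertices has all degrees $(1\pm N^{-1/3})D$ and all codegrees at most $N^{0.1}$. Then it has at least $\exp\big(\frac N3(\log D-2)-N^{1-c_0}\big)$ matchings that each miss at most $N^{1-c_0}$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Let $c=c_0/20$, $a=c/5000$, $\tau=N^{-a}$ and $k=\lfloor\tau^{-5}\rfloor$. Replace $u$ by $u+\lambda(\one-\partial u)$. This changes each weight by a factor in $[2/3,4/3]$, and makes all degrees $1+O(\Delta/N)$. Apply Lemma~\ref{lem:prep}. We work with $w=w^*$ on $V^*$, and write $N$ for $|V^*|$.

We keep a fixed acyclic matching $M_1$, initially $M_0$. Two vertices outside $V(M_1)$ are \emph{tied} if they lie in one strand of $M_1$. The ties form a new set of links, and we apply Sections~\ref{sec:ent} and~\ref{sec:switch} with these links. Uncovered sinks remain sinks. We will always have $|M_1|=o(N)$, so the cells containing a tie have weight $o(1)$.

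\medskip\noindent\emph{A rich set.}
Keep each cell independently with probability $Dw(e)$, where $D$ is a small constant multiple of $N$. With probability $1-o(1)$, Theorem~\ref{thm:count} applies to the resulting $3$-graph. Take expectations and choose the best vertex set. This shows that the family of all perfect matchings of some set is $(c_0/2)$-rich.

By Lemma~\ref{lem:short}, a random member has at most $2N^{1-c_0/6}$ cells on cycles with probability at least $1/2$. Delete these cells, and apply the pigeonhole principle to the deleted set. We obtain a $(c_0/7)$-rich set $U$.

Let $B=V^*\setminus U$. Let $x=w-q$, where $q$ comes from a random acyclic perfect matching of $U$. Taking $g=N^{-c_0/14}\operatorname{sgn}(q-w)$ in~\eqref{eq:tilt} gives $\|x\|=O(N^{1-c_0/14})$. So
\[
\Psi=5|B|+\|x\|=O(N^{1-c_0/14}).
\]
The vector $z=1_B-\partial x$ has entries $O(\Delta/N)$.

\medskip\noindent\emph{Decreasing $\Psi$.}
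Let $C_2$ be a large constant, independent of $\Delta$, and suppose that $\Psi>C_2\Delta$. Put $\sigma=C_2\Delta/\Psi$. Let $B_1$ contain each vertex of $B$ independently with probability $\sigma$, and let $y=1_{B_1}-\sigma1_B$. By a second moment calculation, we can fix $B_1$ so that $|B_1|-\sigma|B|$ and $\|Py\|$ are both $O(\sqrt{C_2\Delta})$. Let $x_1=\sigma x+\lambda y$. Then
\[
1_{B_1}-\partial x_1=\sigma z-Py.
\]

Apply Lemma~\ref{lem:absorb}, with $B'$ the set of vertices of $U$ tied to $B_1$. Using the resulting $F$ and $X$, apply Lemma~\ref{lem:switch} to $B_1$ and $x_1$, with $c/100$ in place of $c$. Add $M^+$ to $M_1$ and remove $V(M^-)$ from $U$. Replace $B$ by $(B\setminus B_1)\cup B^*$, and replace $x$ by $x-x_1+x^*$.

By Lemma~\ref{lem:exch}, each member of $\cM'$ forms an acyclic matching together with the new $M_1$. So $\df(U)$ rises by at most $6k$. The vector $z$ changes by at most $N^{-9}$. Since $\|\lambda y\|\le|B_1|+\sigma|B|$, the potential $\Psi$ falls by at least
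\[
4|B_1|-\sigma|B|+\sigma\|x\|-O\big(\Delta+\sqrt{C_2\Delta}\big)\ \ge\ \tfrac35C_2\Delta-O\big(\Delta+\sqrt{C_2\Delta}\big)\ \ge\ 1 .
\]
There are therefore $O(N^{1-c_0/14})$ steps, and $U$ remains $c$-rich throughout. At the end, $|B|\le C_2\Delta$.

Add to $B$ any uncovered vertices outside $V^*$. Apply Lemma~\ref{lem:absorb} once more, with $B'$ the set of vertices of $U$ tied to $B$. Enlarge $F$ by the cells with $w(e)=0$, the cells meeting $X$, and the cells with a vertex linked to $V(M_1)$. Then $u(F)=o(N)$, and a separated matching outside $F$ has no two vertices tied. Adding $M_1$ to a matching given by Lemma~\ref{lem:absorb} completes the proof.
\end{proof}

\section{Routers}\label{sec:router}

A \emph{comparator} is a pair of disjoint directed paths, called its \emph{sides}, together with a second such pair. The two pairs are rainbow, and they have the same vertices, colours, starts and ends. The second pair joins each start to the other end. To \emph{switch} the comparator is to replace the first pair by the second.

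A \emph{router} is a sequence of disjoint directed paths in which each two consecutive paths contain the two sides of a comparator, these comparators being disjoint. The first and last vertices of the paths are its \emph{entries} and \emph{exits}. Switching a comparator whose sides lie on different directed cycles merges those cycles. Hence:
\begin{enumerate}[label=($*$)]
\item\label{star} If a union of disjoint directed cycles contains a router, then all cycles meeting the router can be merged into one without changing the colours used.
\end{enumerate}

\begin{lemma}\label{lem:comp}
Fix $\gamma>0$. Let a loopless digraph with $n$ vertices and at least $\gamma n^2$ arcs be coloured with $O(n)$ colours, so that arcs with a common tail or a common head have different colours. Then for some $j\in\{4,8\}$ there are distinct vertices $x_i,y_i$, $i\in\mathbb Z_j$, such that $\{x_iy_i\}$ and $\{x_iy_{i+1}\}$ are rainbow sets of arcs with the same colours.
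\end{lemma}

\begin{proof}
Work in the bipartite graph between tails and heads. A \emph{half} is a walk of length four that starts at a tail and has a colour sequence of the form $c,a,b,c$. Let $n(x,c)$ be the number of neighbours of the tail $x$ that are incident with colour $c$. By Cauchy--Schwarz, $\sum n(x,c)=\Omega(n^3)$, and so there are $\sum n(x,c)^2=\Omega(n^4)$ halves. Hence there are $\Omega(n^7)$ walks made of two halves.

Call a half, or such a walk, \emph{clean} if it repeats no vertex of the digraph, and repeats no colour except as prescribed. Any further coincidence removes a degree of freedom, so $\Omega(n^7)$ of the walks are clean.

Given its start and its colours $a,b$, a half is determined by $c$, or by any one of its inner vertices. Suppose first that $100$ clean halves have the same ends and the same $a,b$. Then two of them have no other vertex or colour in common, and they form a cycle of length $8$.

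Otherwise, take $\Omega(n)$ clean walks with the same ends and the same sequence of four unrepeated colours. Prescribing an inner vertex or a repeated colour leaves $O(1)$ of these walks. So two of them have nothing else in common, and they form a cycle of length $16$.

In both cases, each colour of the cycle occurs once in each of its two perfect matchings.
\end{proof}

Such a configuration becomes a comparator when we join $y_i$ to $x_{i+1}$ for $2\le i\le j-1$, by paths with new vertices and colours. Indeed, the arcs $x_iy_i$ then give paths from $x_1$ to $y_1$ and from $x_2$ to $y_j$. Since $j$ is even, the arcs $x_iy_{i+1}$ give paths from $x_1$ to $y_j$ and from $x_2$ to $y_1$.

We regard each edge of a graph as two arcs. The arc $xy$ uses the slots $x^+$ and $y^-$. A slot is \emph{free} if no router uses it.

\begin{lemma}\label{lem:router}
For each $0<\eps<10^{-3}$ there are $K,\rho>0$ such that the following holds for fixed $C\ge0$ and large $n$. Let $H$ be a $d$-regular graph on $n$ vertices with $d\ge\eps n$, and with a proper $(d/2-C)$-bounded colouring. Then its colours can be merged into at most $Kn$ \emph{classes} so that, with the classes as colours:
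\begin{enumerate}[label=(\alph*)]
\item $H$ contains at most $K$ disjoint routers, whose union is rainbow and has at most $\eps^2n/100$ vertices.
\item There is a set $E$ containing all but at most $\eps^2n^2/10$ arcs of $H$, which uses only free slots and classes absent from the routers. No two arcs of $E$ share both a slot and a class.
\item The arcs of $E$ have weights in $[1/(2d),2/d]$, with total $1$ at each free slot and at most $1-C/n$ in each class.
\item Each free slot $x^+$ is used by at least $\rho n$ arcs of $E$ that end at entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta$ small in terms of $\eps$. Then choose $K_1$ large, $\gamma$ small and $p$ small, in this order.

\medskip\noindent\emph{Merging colours.}
Give each arc weight $1/d$, so that each colour has weight at most $1-2C/d$. Call a colour \emph{large} if its weight is at least $1/4$. There are at most $4n$ large colours. An arc $xy$ gives the cell $\{x^+,y^-,c\}$ if its colour $c$ is large, and the cell $\{x^+,y^-\}$ otherwise. Add singleton cells to raise the degree of each large colour to $1$. Call this spread weighting $w_0$.

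Throw the other colours independently and uniformly into $\lceil n/\eta\rceil$ bins. The classes are the large colours and the bins. \emph{Discard} an edge if its bin has weight above $1/2$, or if an adjacent edge lies in the same bin. Each edge is discarded with probability at most $6\eta$. By Lemma~\ref{lem:sens} and Markov's inequality, with probability at least $1/2$ the discarded cells have $\sum w_0(e)s(e)=O_\eps(\eta)$.

With probability $1-o(1)$, at most $10\eta d$ edges are discarded at every vertex $v$. To see this, first expose the bins of the colours at $v$. By Chernoff's inequality, at most $3\eta d$ of these colours share a bin. For each other edge at $v$, being discarded is an increasing event in the contents of its bin. These events are negatively associated~\cite{DR}, so Chernoff's inequality applies again.

Apply Lemma~\ref{lem:del} to $\phi=w_0$ and the discarded cells, with $Y=\emptyset$. This restores all degrees to $1$, and changes the other weights by factors $1\pm0.1$. Now add the bins as vertices, insert its bin into each cell $\{x^+,y^-\}$, and complete the degrees of the bins with singleton cells. The resulting weighting $w_1$ is $O_\eta(1)$-spread and has all degrees $1$.

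\medskip\noindent\emph{Building the routers.}
Take $s$ and $\phi_e$ for $w_1$. Call a cell $e$ \emph{light} if $s(e)\le K_1/n$ and $\sum_{e'\ni v}w_1(e')s(e')\le K_1/n$ for all $v\in e$. By Markov's inequality, at most $\eta n^2$ of the remaining arcs are not light.

Split the classes at random into two types, so that each vertex has at least $d/3$ undiscarded edges of each type. An edge is \emph{good} if it is undiscarded, has the first type, and both its arcs are light. Apply Szemer\'edi's regularity lemma~\cite{Sze} to the good edges. For each part that lies in a regular pair of density at least $\eps^3$, fix such a pair, and take the vertices of the part with typical degree in it. This gives at most $1/\gamma$ disjoint sets $A_i$, covering all but $d/10$ vertices, with two properties:
\begin{itemize}
\item[-] any two vertices of $A_i$ are joined by at least $\gamma n^3$ good paths of length four;
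\item[-] at least $\gamma n^2$ good edges join $A_i$ to the set $A_i'$ of vertices that have at least $\gamma n$ good neighbours in $A_i$.
\end{itemize}
Make each vertex of $\bigcup A_i$ an entry independently with probability $p$. We may assume that there are at most $2pn$ entries, and that each vertex has at least $pd/10$ undiscarded edges of the second type to entries.

We greedily build one router for each $i$, with the entries chosen in $A_i$. We use only good edges, and always take new vertices and classes. At each stage only $O(pn)$ vertices and classes must be avoided. So any vertex of $A_i\cup A_i'$ can be joined to any other vertex of $A_i$ by a rainbow path of length four or five. Lemma~\ref{lem:comp}, applied to the available arcs from $A_i$ to $A_i'$, then supplies comparators. Their sides start in $A_i$ and end in $A_i'$, so they can be connected to the entries and to each other as required. This proves (a).

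\medskip\noindent\emph{Restoring the weights.}
The arcs of the routers form a matching $M$ of $O(pn)$ light cells. Put $Y=V(M)$. The flow $w_1-\lambda1_Y+\sum_{e\in M}\phi_e$ has boundary $\one-1_Y$. Apply Lemma~\ref{lem:del} to this flow and the cells meeting $Y$, with $\theta=O_\eta(K_1p)$. On the cells avoiding $Y$, we get a weighting within a factor $1\pm0.1$ of $w_1$ that has all degrees $1$.

Let $E$ be its set of arcs. Property (b) is immediate. The singleton cell of each remaining class has weight at least $C/n$, which gives (c). The routers use no class of the second type, which gives (d).
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:reg} and Corollary~\ref{cor:dirac}}

Weighted arcs as in Lemma~\ref{lem:router} define a linked system. Its slots are the free slots, and $v^+$ is linked to $v^-$ when both are free. Thus the sinks are the slots $a^-$ of the entries. An arc $xy$ of class $c$ gives the cell $\{x^+,y^-,c\}$.

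The set $V^0$ consists of the classes absent from the routers and a set $\Omega$ of $3\lceil Kn\rceil$ dummy vertices. Raise the degree of each class $c$ to $1$ with equal weights on the cells $\{c,\omega,\omega'\}$, where $\omega,\omega'\in\Omega$. Then raise the degrees in $\Omega$ to $1$ with equal weights on the triples inside $\Omega$. This is a $(\kappa,\rho/2)$-system, where $\kappa$ depends only on $\eps$, and no cell contains a link.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We may assume that $\eps<10^{-3}$. By increasing $C$ at the end, we may also assume that $n$ is large.

(ii) Apply Lemma~\ref{lem:router} with $C=0$, and then Theorem~\ref{thm:match}. The acyclic matching and the routers form a rainbow set of arcs that leaves $O(1)$ slots unused. Add $O(1)$ artificial arcs to obtain disjoint directed cycles covering all vertices. Each cycle contains an artificial arc or meets a router. By~\ref{star}, we can reduce the number of cycles to $O(1)$. Now delete the artificial arcs, and one arc from each cycle that remains.

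\medskip
(i) Let $r$ be a large integer, and put $t=r^2$ and $C=r^3$. Unless indicated, implicit constants depend on $\eps$ but not on $r$. The word \emph{colour} refers to the original colouring of $G$.

Apply Lemma~\ref{lem:router} and order the routers. Join the exit of the first path of each router to the entry of the first path of the next, by a path of length two in $G$. Any two vertices have at least $2\eps n$ common neighbours. So we can use new vertices, and distinct colours that appear on no router in either state of any comparator. Call the colours on the routers and the joining paths \emph{taken}. The slots of the joining paths are no longer free. Delete from $E$ the arcs that use these slots or have taken colours. The total weight at each free slot is now $1+O(1/n)$.

\medskip\noindent\emph{Reserving colours.}
Let $R_1,\dots,R_t$ be independent random sets, each containing every untaken colour independently with probability $r/n$. Call the colours in their union \emph{reserved}. Each untaken colour is reserved with the same probability $p\le C/n$.

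A \emph{bridge} from $x$ to $y$ is an arc $x'y'\in E$ such that $xy'$ and $x'y$ are edges of $G$ with distinct reserved colours. Two bridges are \emph{disjoint} if their arcs have no vertex or class in common, and they use different reserved colours.

Fix $x$ and $y$. Since $H$ is regular, it has at least
\[
d\big(|N_G(x)|+|N_G(y)|-n\big)\ge2\eps^2n^2
\]
arcs from $N_G(y)$ to $N_G(x)$. Suppose that we have already chosen at most $t$ bridges. By Lemma~\ref{lem:router}(a) and (b), at least $\eps^2n^2$ of these arcs would be a further disjoint bridge if their two colours were reserved. These pairs of colours form a graph with at most $2n$ vertices and $\Omega(n^2)$ edges. By Chebyshev's inequality, $R_i$ contains one of its edges with probability $1-O(1/r)$.

Call $(x,y)$ \emph{well bridged} if there are at least $t/2$ disjoint bridges from $x$ to $y$. Exposing the sets $R_i$ in turn, we see that this has probability $1-O(1/r)$.

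Give weight zero to the arcs with reserved colours, and divide the other weights by $1-p$. Each class still has weight at most $1$. The weight at a free slot has mean $1+O(1/n)$ and variance $O(C/n^2)$. Let $u$ be the weighting of the resulting linked system, and let $d_R(v)$ be the number of edges at $v$ with reserved colours. By the inequalities of Markov and Chebyshev, we can fix the reserved colours so that:
\begin{itemize}
\item[-] all but $O(n^2/r)$ pairs are well bridged, and $\sum_vd_R(v)^2=O_r(n)$;
\item[-] all degrees of $u$ are $1+o(1)$, and $\|\partial u-\one\|=O(r^{3/2})$.
\end{itemize}

Apply Theorem~\ref{thm:match} to $u$ with $j=t$. We obtain $B$ and $F$ with $|B|=O(r^{3/2})$, which is much smaller than $t$. Add to $F$ the arcs of $E$ with reserved colours. Then $F$ contains $o(n^2)$ arcs. By Cauchy--Schwarz, the number of pairs that have a bridge in $F$ is at most
\[
\sum_{x'y'\in F}d_R(x')d_R(y')=o(n^2).
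\]
Call a pair \emph{safe} if it is well bridged and has no bridge in $F$.

\medskip\noindent\emph{Covering the last slots.}
The set $B$ has equally many slots in $V^+$ and in $V^-$. Pair them up, and treat the pairs $(x^+,y^-)$ one at a time.

Choose a random cell at $x^+$ and a random cell at $y^-$. These two cells will be added to the matching. Next choose a random cell at each of their four other vertices. These four cells will be removed. Each of the four equals any given $e$ with probability $O(u(e)/n)$. With probability $1-o(1)$ they avoid $F$, and they form a separated matching together with the cells chosen earlier for removal.

This exchange covers $x^+$ and $y^-$, and exposes at most three new pairs of slots. One pair comes from the two cells removed at slots. At most one pair comes from each of the two cells removed at classes. Each new pair takes any given value with probability $O(n^{-2})$. So all of them are safe with probability $1-O(1/r)$. Fix an outcome with all these properties.

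Now choose a bridge for each exposed pair, greedily. There are $t/2$ disjoint options, and only $O(r^{3/2})$ vertices, classes and colours to avoid. So we can ensure that the bridges use distinct reserved colours, and that their arcs form a separated matching $M^-$ together with the cells to be removed. This matching avoids $F$ and has at most $t$ cells.

By Theorem~\ref{thm:match}, $M^-$ is loose with respect to $B$ in an acyclic matching that covers all vertices outside $B$. Remove $M^-$ and add the chosen cells at the slots of $B$. For each bridge $x'y'$ from $x$ to $y$, add the arcs $xy'$ and $x'y$. Every free slot is now used exactly once. By Lemma~\ref{lem:exch}, these arcs form directed paths from exits to entries.

Together with the routers and the joining paths, we have a rainbow directed $2$-factor of $G$ in which every cycle meets a router. Apply~\ref{star} to each router. This preserves the classes used by the routers, so the $2$-factor stays rainbow. The joining paths connect consecutive routers, so the result is a single cycle.
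\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Christofides, K\"uhn and Osthus~\cite{CKO} proved that a graph with $n$ vertices and minimum degree $\delta\ge n/2$ has a $d$-regular spanning subgraph for every even $d\le2\beta(n,\delta)$. Take the largest such $d$. Then $d/2\ge\beta(n,\delta)-1$, and Theorem~\ref{thm:reg}(i) applies with $\min\{\eps,1/5\}$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We adapt the constructions in~\cite{CKO,CP}. Put
\[
\sigma=\sqrt{n(2\delta-n)},\qquad b=\lceil(n+\sigma)/2\rceil+3,\qquad r=\delta-n+b.
\]
Since $2\delta-n\le\sigma\le\delta$, we have $\delta+3\le b\le n$. On a set $B$ of $b$ vertices, take a graph in which all degrees are $r$, except that one may be $r+1$. Join $B$ completely to an independent set of size $n-b$. The resulting graph has minimum degree $\delta$, and every Hamilton cycle has $2b-n$ edges inside $B$.

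We have $2b-n-1\ge r+2$. By Vizing's theorem and the usual balancing along two-coloured paths, the edges inside $B$ have a proper colouring with $2b-n-1$ colours in which class sizes differ by at most one. Give every other edge its own colour. There is no rainbow Hamilton cycle. Since $r=\sigma(n+\sigma)/(2n)+O(1)$ and $\sigma\ge\sqrt{2\eps}\,n$, each colour class has size at most
\[
\frac{rb+1}{2(2b-n-1)}+1=\frac{(n+\sigma)^2}{8n}+O_\eps(1)=\beta(n,\delta)+O_\eps(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirac}]
Extend the forest from Theorem~\ref{thm:reg}(ii) to a cyclic ordering of the vertices in which $O(1)$ consecutive pairs are non-edges. If $v_1,\dots,v_n$ is this ordering and $v_nv_1$ is a non-edge, the degree condition gives an index $i$ such that $v_1v_{i+1}$ and $v_iv_n$ are edges. Reversing $v_{i+1},\dots,v_n$ reduces the number of non-edges, and loses at most one edge of the forest. After $O(1)$ such steps we have the required Hamilton cycle.
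\end{proof}

\end{document}
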